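\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}{Remarks}[section]

\newcommand{\dS}{\mathrm{dS}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\hA}{\widehat{\mathscr{A}}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof of the Haag-Kastler Axioms for the
$\mathscr{P}(\varphi)_2$ Model on the De Sitter Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J\"akel and Mund derived the Haag-Kastler axioms from \emph{finite speed of
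light} for a class of nets on the two-dimensional de Sitter space which
includes the $\mathscr{P}(\varphi)_2$ model. We give a short proof of their
theorem that uses neither the free dynamics nor modular localization. It
needs no prior knowledge of the wedge algebra or of the rotations, and it
shows that the vacuum spans the space of boost invariant vectors.
\end{abstract}

\section{Introduction}

In the $\mathscr{P}(\varphi)_2$ theory of Glimm and Jaffe \cite{GJ}, the
interaction changes the time evolution but leaves the local algebras at time
zero as they are. Since the new dynamics propagates no faster than light,
the local structure at time zero extends to all of Minkowski space.

The de Sitter version of the model goes back to Figari, H\o egh-Krohn and
Nappi \cite{FHN}. Here space is a circle, and Barata, J\"akel and Mund
\cite{BJM} found that even the interacting vacuum is a vector in Fock space.
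Its modular group for the algebra of a wedge implements the boosts in a new
representation of the Lorentz group. This fits the characterization of de
Sitter vacua by the geodesic KMS condition, studied by Borchers and Buchholz
\cite{BoB}. Transporting the wedge algebra with the new representation and
taking intersections produces a net. J\"akel and Mund \cite[Theorem~4.1]{JM}
proved that every net of this kind with finite speed of light satisfies the
Haag-Kastler axioms, including additivity and the time-slice axiom.

Their proof, which also appears in \cite{BJM}, passes through the free
field. It develops modular localization \cite{BGL} for the one-particle
representation and identifies it with the localization of Cauchy data, using
results of \cite{BJM} on the Klein-Gordon dynamics. It then identifies the
interacting and the free algebras of double cones based on the circle, and
transfers the axioms from one net to the other.

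The free dynamics can be left out altogether. Let $\sR(J)$ be the Weyl
algebra of the Cauchy data supported in a subset $J$ of the circle $S^1$.
Finite speed of light bounds each wedge algebra $\sA(W)$ from above by such
an algebra. For a wedge based on the circle and its opposite, the two bounds
commute, and Takesaki's theorem turns this into wedge duality. Taking
commutants now reverses the bound:
\[
   \sR(W\cap S^1)\subset\sA(W)\qquad\text{for every wedge } W .
\]
With this inclusion, additivity reduces to a partition of unity, and the
time-slice axiom to one chain of inclusions, valid for intervals of any
length. The same inclusion gives uniqueness of the vacuum by an averaging
argument.

Several of the steps have predecessors. Reversing a propagation bound by
duality is the idea of \cite[Theorem~3.4]{JM}. Wedge duality is obtained
from Takesaki's theorem in \cite[Proposition~6.1]{BoB}, where locality is an
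assumption. Nets defined by intersecting de Sitter wedge algebras are
discussed by Guido and Longo \cite{GL}. Our treatment of Cauchy data follows
the pattern of Araki \cite{A2}, with a cut-and-shift argument familiar from
Sobolev spaces \cite[Chapter~3]{McL}. The averaging over boosts comes from
\cite[Proposition~5.1]{BoB}; see \cite{MN} for related results on general
Lie groups. In \cite{BoB} it is combined with the Reeh-Schlieder theorem,
which we replace by a contraction argument.

Apart from textbook material, we use two general theorems on von Neumann
algebras, due to Araki and to Takesaki. Both are stated in
Section~\ref{sec:nets}, and versions of both are used in \cite{JM} as well.
No proposition of \cite{JM} or \cite{BJM} enters the proof. As in \cite{JM},
the fact that the $\mathscr{P}(\varphi)_2$ model satisfies the hypotheses is
taken from \cite{BJM}.

\section{One-particle space}

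Let $x\cdot y=x_0y_0-x_1y_1-x_2y_2$ and $r>0$. The group
$G\doteq SO_0(1,2)$ acts transitively on
\[
   \dS\doteq\{x\in\mathbb{R}^{1+2}\mid x\cdot x=-r^2\} .
\]
We write $R_0(\theta)$ for the rotations about the $x_0$-axis and
$\Lambda_1(t)$ for the boosts of rapidity $t$ in the $x_2$-direction. The
geodesic Cauchy surfaces are the images under $G$ of the circle
$S^1\doteq\{x\in\dS\mid x_0=0\}$. For $X\subset\dS$, let $\Gamma(X)$ be the
union of the causal future and the causal past of $X$, and let $X'$ be the
interior of the set of points space-like to all of $X$.

A \emph{double cone} is a non-empty intersection of the time-like future of
one point with the time-like past of another. A \emph{wedge} is an image
under $G$ of
\[
   W_1\doteq\{x\in\dS\mid x_2>|x_0|\} .
\]
The stabilizer of $W_1$ consists of the boosts $\Lambda_1(t)$, and
$W_1'=R_0(\pi)W_1$. With $I_\pm\doteq\{x\in S^1\mid \pm x_2>0\}$, we have
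\begin{equation}\label{halves}
   \Gamma(W_1)\cap S^1=W_1\cap S^1=I_+ ,\qquad
   \Gamma(W_1')\cap S^1=W_1'\cap S^1=I_- .
\end{equation}

These regions are rectangles in light-cone coordinates. Put
\[
   x=\frac{r}{\cos\eta}\,(\sin\eta,\sin\psi,\cos\psi) ,\qquad
   (p,q)\doteq(\psi-\eta,\psi+\eta) .
\]
Then $\dS$ is the strip $|p-q|<\pi$ modulo $(2\pi,2\pi)$. Two points are
space-like separated if and only if they have representatives with
$0<p'-p<2\pi$ and $0<q'-q<2\pi$. The points space-like to both $(a,b)$ and
its antipode $(b+\pi,a+\pi)$ form a pair of opposite wedges,
\[
   W(a,b)=(a,b+\pi)\times(b,a+\pi) ,\qquad W(a,b)'=W(b+\pi,a+\pi) ,
\]
and every wedge arises in this way. As these rectangles all have the same
perimeter, no wedge properly contains another. Double cones and wedges alike
are of the form
\begin{equation}\label{rect}
   (p_1,p_2)\times(q_1,q_2) ,\qquad p_2-q_1\le\pi ,\quad q_2-p_1\le\pi .
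\end{equation}
The following fact is well known (see, \emph{e.g.}, \cite{GL}).

\begin{lemma}\label{separation}
Let $X_1$ and $X_2$ be double cones or wedges with $X_1\subset X_2'$. Then
$X_1\subset W$ and $X_2\subset W'$ for some wedge $W$.
\end{lemma}

\begin{proof}
Write $X_1$ as in \eqref{rect}. By connectedness, we can represent $X_2$ as
$(p_3,p_4)\times(q_3,q_4)$ with $p_2\le p_3$, $p_4\le p_1+2\pi$, and
likewise for $q$. Set
\[
   a\doteq\max\{q_2-\pi,\;p_4-2\pi\} ,\qquad
   b\doteq\max\{p_2-\pi,\;q_4-2\pi\} .
\]
Using \eqref{rect} for both regions, we get
$a\le p_1<p_2\le b+\pi\le p_3<p_4\le a+2\pi$, and the same with $(a,p)$ and
$(b,q)$ interchanged. So $|a-b|<\pi$, and $W=W(a,b)$ will do.
\end{proof}

The one-particle space $\cH$ of \cite{BJM,JM} is the completion of
$C^\infty(S^1)$ in the scalar product
$\langle h,h'\rangle\doteq\langle h,(2\omega)^{-1}h'\rangle_{L^2(S^1,r\,d\psi)}$.
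The operator $\omega$ multiplies the $k$-th Fourier coefficient by
\[
   \widetilde\omega(k)=\frac2r\prod_\pm
   \frac{\Gamma\bigl(\frac{|k|}2+\frac34\pm\frac{i\nu}2\bigr)}
        {\Gamma\bigl(\frac{|k|}2+\frac14\pm\frac{i\nu}2\bigr)} ,
\]
where $\Gamma$ is Euler's function and the mass parameter satisfies
$\nu\ge0$ or $\nu\in i(0,\frac12)$. These numbers are positive, and
$r\widetilde\omega(k)/|k|\to1$ by Stirling's formula. All we need is that
$\widetilde\omega$ is even and lies between two positive multiples of
$1+|k|$. Consequently,
\[
   h=f+i\omega g ,\qquad f\doteq\Re h ,\quad g\doteq\omega^{-1}\Im h ,
\]
identifies $\cH$ with the sum $H^{-1/2}(S^1)\oplus H^{1/2}(S^1)$ of real
Sobolev spaces. In terms of their dual pairing,
\begin{equation}\label{sympl}
   2\,\Im\langle h_1,h_2\rangle=(f_1,g_2)-(g_1,f_2) .
\end{equation}
We set $\loc h\doteq\supp f\cup\supp g$ and, for $J\subset S^1$,
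\[
   \cH_J\doteq\{h\in\cH\mid \loc h\subset J\} .
\]
Multiplication by $e^{in\psi}$ shifts Fourier coefficients, so its norm on
$H^{\pm1/2}$ is $O\bigl((1+|n|)^{1/2}\bigr)$. Summing the Fourier series of
a real function $\chi\in C^\infty(S^1)$, we see that
\[
   \chi\cdot h\doteq\chi f+i\omega(\chi g)
\]
lies in $\cH$. Clearly $\loc(\chi\cdot h)\subset\supp\chi\cap\loc h$.

An \emph{interval} is a non-empty, open, connected subset $I$ of the circle,
possibly all of it, and $I^c\doteq S^1\setminus\overline I$. For a real
subspace $\mathcal K\subset\cH$, let
$\mathcal K'\doteq\{h\in\cH\mid\Im\langle h,k\rangle=0\;\;\forall k\in\mathcal K\}$.

\begin{lemma}\label{oneparticle}
\quad
\begin{itemize}
\item[$i.)$] If $J$ is the union of open sets $J_j$, then the spaces
$\cH_{J_j}$ span $\cH_J$.
\item[$ii.)$] If $J_1\cap J_2=\emptyset$, then $\cH_{J_1}\subset\cH_{J_2}'$.
\item[$iii.)$] For every interval $I$, the closure of $\cH_{I^c}$ is
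$\cH_I'$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i.)$, take a finite smooth partition of unity $(\chi_j)$ near the
compact set $\loc h$, subordinate to the $J_j$. Then
$h=\sum_j\chi_j\cdot h$.

For $ii.)$, let $h_j\in\cH_{J_j}$, and choose $\chi=1$ near $\loc h_1$ and
$\chi=0$ near $\loc h_2$. By \eqref{sympl},
$\Im\langle h_1,h_2\rangle=\Im\langle\chi\cdot h_1,h_2\rangle
=\Im\langle h_1,\chi\cdot h_2\rangle=0$.

One inclusion in $iii.)$ follows from $ii.)$. Conversely, let
$h\in\cH_I'$. Testing with $\phi$ and $i\omega\phi$, for real
$\phi\in C_0^\infty(I)$, shows that $\loc h\subset S^1\setminus I$. If this
set has at most one point, then $h=0$. Indeed, the Fourier coefficients of a
non-zero distribution supported in a point do not tend to zero, and have the
modulus of a polynomial in $k$, so it is not in $H^{-1/2}$. Otherwise
$S^1\setminus I$ is a closed arc $[\psi_1,\psi_2]$ with distinct end points.
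Choose $\chi=1$ near $\psi_1$ and $\chi=0$ near $\psi_2$. Then
\[
   \loc(\chi\cdot h)\subset[\psi_1,\psi_2) ,\qquad
   \loc\bigl((1-\chi)\cdot h\bigr)\subset(\psi_1,\psi_2] .
\]
Translate the first vector by $\epsilon$ and the second by $-\epsilon$.
Translations commute with $\omega$ and are strongly continuous on $\cH$. So
the sum of the two translates lies in $\cH_{I^c}$ for small $\epsilon>0$,
and tends to $h$ as $\epsilon\to0$.
\end{proof}

\section{Nets of Local Algebras}\label{sec:nets}

Let $\cF$ be the bosonic Fock space over $\cH$. The Weyl operators $V(h)$
depend strongly continuously on $h\in\cH$ and satisfy
$V(h)V(h')=e^{-i\Im\langle h,h'\rangle}V(h+h')$. \emph{Araki's theorem}
(\cite[Theorem~1]{A1}; see also \cite{EO}) states that, for any real
subspace $\mathcal K$ of any one-particle space,
\[
   \{V(h)\mid h\in\mathcal K\}'=\{V(h)\mid h\in\mathcal K'\}'' .
\]
Hence, by Lemma~\ref{oneparticle}, the \emph{time-zero algebras}
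$\sR(J)\doteq\{V(h)\mid h\in\cH_J\}''$ satisfy
\begin{align}
   \sR\bigl(\textstyle\bigcup_jJ_j\bigr)&=\textstyle\bigvee_j\sR(J_j)
      &&\text{for open sets } J_j , \label{R-add}\\
   \sR(J_1)&\subset\sR(J_2)'
      &&\text{if } J_1\cap J_2=\emptyset , \label{R-loc}\\
   \sR(I^c)'&=\sR(I)
      &&\text{for every interval } I . \label{R-dual}
\end{align}
The case $I=S^1$ of \eqref{R-dual} is the irreducibility of the Fock
representation, $\sR(S^1)=\sB(\cF)$.

\begin{definition}\label{net}
Let $\sM$ be a von Neumann algebra on $\cF$ with a cyclic and separating
unit vector $\Omega$ and modular operator $\Delta$. Let $U$ be a strongly
continuous unitary representation of $G$ on $\cF$ such that
\begin{equation}\label{modular}
   U(\Lambda_1(t))=\Delta^{-it/2\pi} ,\qquad t\in\mathbb R .
\end{equation}
Write $\alpha_\Lambda\doteq U(\Lambda)\,\cdot\,U(\Lambda)^{-1}$. The algebras
of wedges and of double cones are
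\[
   \sA(\Lambda W_1)\doteq\alpha_\Lambda(\sM) ,\qquad
   \sA(\cO)\doteq\bigcap_{W\supset\cO}\sA(W) .
\]
The net $\sA$ has \emph{finite speed of light} if
\begin{equation}\label{fsl}
   \sA(W)\subset\sR\bigl(\Gamma(W)\cap S^1\bigr)
   \qquad\text{for every wedge } W .
\end{equation}
\end{definition}

\begin{remarks}
\quad
\begin{itemize}
\item[$i.)$] The algebra $\sA(W)$ is well defined, because the stabilizer of
$W_1$ acts by the modular group, which preserves $\sM$.
\item[$ii.)$] Condition \eqref{fsl} is \cite[Definition~3.3]{JM}. The
setting of \cite[Theorem~4.1]{JM} is the special case in which $\sM$ is the
free field algebra of $W_1$ and the rotations are the free ones. We will use
neither assumption.
\end{itemize}
\end{remarks}

Under $G\cong PSL(2,\mathbb R)$, the boosts $\Lambda_1(t)$ become the
matrices $\operatorname{diag}(e^{t/2},e^{-t/2})$. The groups $N_+$ and $N_-$
of upper and lower triangular unipotent matrices generate $G$, and
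\begin{equation}\label{contract}
   n_t\doteq\Lambda_1(-t)\,n\,\Lambda_1(t)\longrightarrow1
   \qquad\text{for } n\in N_\pm ,\quad t\to\pm\infty .
\end{equation}
This gives Mautner's lemma \cite{Mau} (see also \cite[Lemma~2.2]{BoB}).

\begin{lemma}\label{mautner}
A vector fixed by all $U(\Lambda_1(t))$ is fixed by $U(G)$. In particular,
this holds for $\Omega$.
\end{lemma}

\begin{proof}
For such a vector $\Psi$ and $n\in N_\pm$, we have
$\|U(n)\Psi-\Psi\|=\|U(n_t)\Psi-\Psi\|\to0$ as $t\to\pm\infty$.
\end{proof}

We use \emph{Takesaki's theorem} \cite{T} in the following form. If a von
Neumann algebra has a cyclic and separating vector, then a von Neumann
subalgebra which is invariant under the modular group, and for which the
vector is still cyclic, is the whole algebra. The next result is the main
step of the proof.

\begin{theorem}\label{key}
Assume finite speed of light. Then $\sA(W')=\sA(W)'$ for every wedge $W$,
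and
\begin{equation}\label{lower}
   \sR(X\cap S^1)\subset\sA(X)
\end{equation}
for every wedge or double cone $X$. In particular, $\sM=\sR(I_+)$.
\end{theorem}

\begin{proof}
By \eqref{fsl} and \eqref{halves}, $\sM\subset\sR(I_+)$ and
$\sA(W_1')\subset\sR(I_-)$. So $\sA(W_1')\subset\sM'$ by \eqref{R-loc}. The
boosts $\Lambda_1(t)$ preserve $W_1'$, so $\sA(W_1')$ is invariant under the
modular group $\Delta^{-it}$ of $(\sM',\Omega)$. By Lemma~\ref{mautner},
$\Omega$ is cyclic for $\sA(W_1')=\alpha_{R_0(\pi)}(\sM)$. Takesaki's
theorem gives $\sA(W_1')=\sM'$, and applying $\alpha_\Lambda$ gives duality
for all wedges.

Since $W$ and $\Gamma(W')$ are disjoint, \eqref{R-loc} and \eqref{fsl} now
yield
\[
   \sR(W\cap S^1)\subset\sR\bigl(\Gamma(W')\cap S^1\bigr)'
   \subset\sA(W')'=\sA(W) .
\]
For a double cone $X$, intersect over all $W\supset X$. The case $X=W_1$
gives $\sR(I_+)\subset\sM$.
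\end{proof}

\section{The Haag-Kastler Axioms}

For an arbitrary region $X\subset\dS$, let
\[
   \hA(X)\doteq\bigvee_{\cO\subset X}\sA(\cO)
\]
be the von Neumann algebra generated by the algebras of the double cones in
$X$, with $\hA(\emptyset)=\mathbb C1$. For $W=\Lambda W_1$, put
$\Lambda_W(t)\doteq\Lambda\Lambda_1(t)\Lambda^{-1}$. The following theorem
contains \cite[Theorem~4.1]{JM}.

\begin{theorem}\label{main}
Let $\sA$ be a net as in Definition~\ref{net} with finite speed of light.
Then the following hold, where $X$, $X_1$, $X_2$ are double cones or wedges.
\begin{itemize}
\item[$i.)$] {\em (Isotony).} $X_1\subset X_2$ implies
$\sA(X_1)\subset\sA(X_2)$.
\item[$ii.)$] {\em (Locality).} $X_1\subset X_2'$ implies
$\sA(X_1)\subset\sA(X_2)'$.
\item[$iii.)$] {\em (Covariance).} $\alpha_\Lambda(\sA(X))=\sA(\Lambda X)$
for all $\Lambda\in G$.
\item[$iv.)$] {\em (Existence and uniqueness of the vacuum).} The vector
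$\Omega$ is invariant under $U(G)$. On each wedge algebra $\sA(W)$ it induces
a KMS state at inverse temperature $2\pi r$ for
$t\mapsto\alpha_{\Lambda_W(t/r)}$. Every vector invariant under $U(G)$, or
merely under the boosts $U(\Lambda_1(t))$, is a multiple of~$\Omega$.
\item[$v.)$] {\em (Additivity).} $\sA(X)=\hA(X)$.
\item[$v'.)$] {\em (Weak additivity).}
$\bigvee_{\Lambda\in G}\sA(\Lambda\cO)=\hA(\dS)=\sB(\cF)$ for every double
cone $\cO$.
\item[$vi.)$] {\em (Time-slice axiom).} If $I$ is an
interval\footnote{Restricting to open intervals loses nothing. If an arc
contains one of its end points, its causal completion contains no
neighbourhood of that point.} in a geodesic Cauchy surface and
$\Xi\subset I''$ is a neighbourhood of $I$, then $\hA(\Xi)=\hA(I'')$. In
particular, $\hA(\Xi)=\sB(\cF)$ for every neighbourhood $\Xi$ of a geodesic
Cauchy surface.
\end{itemize}
Moreover, $i.)$--$iii.)$ hold for $\hA$ and arbitrary regions.
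\end{theorem}

\begin{proof}
No wedge properly contains another, so $\sA(X)=\bigcap_{W\supset X}\sA(W)$
also when $X$ is a wedge. This formula gives $i.)$ and $iii.)$. For $ii.)$,
take the wedge $W$ of Lemma~\ref{separation}. By Theorem~\ref{key},
\[
   \sA(X_1)\subset\sA(W)=\sA(W')'\subset\sA(X_2)' .
\]
All three properties pass from double cones to $\hA$.

\smallskip
\emph{Property $iv.)$.} Invariance of $\Omega$ is Lemma~\ref{mautner}. For
$W_1$, the KMS condition is that of the modular group, since
$U(\Lambda_1(t/r))=\Delta^{-it/2\pi r}$. Conjugation with $U(\Lambda)$
carries it to the other wedges.

To prove uniqueness, let $P$ be the projection onto the vectors fixed by the
boosts $U(\Lambda_1(t))$. Let $B=V(h)$ with $h\in\cH_{I_+}$. The linear span
of these operators is a $*$-algebra generating $\sM=\sR(I_+)$, so the
vectors $B\Omega$ are total in $\cF$. It therefore suffices to show that
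$PB\Omega\in\mathbb C\Omega$. The means
\[
   B_T\doteq\frac1T\int_0^T\alpha_{\Lambda_1(t)}(B)\,dt\in\sM
\]
are uniformly bounded. By the mean ergodic theorem,
$B_TC\Omega=CB_T\Omega\to CPB\Omega$ for $C\in\sM'$, both as $T\to+\infty$
and as $T\to-\infty$. As $\sM'\Omega$ is dense, the means converge strongly,
for both signs, to the same operator $\overline B\in\sM$, and
$\overline B\Omega=PB\Omega$.

The set $\loc h$ is compact in $W_1$, so it lies in $\Lambda^{-1}W_1$ for
all $\Lambda$ near the identity. For these $\Lambda$, \eqref{lower} gives
$B\in\sA(\Lambda^{-1}W_1)$, that is, $\alpha_\Lambda(B)\in\sM$. Now fix
$n\in N_\pm$. By \eqref{contract},
\[
   \alpha_n\alpha_{\Lambda_1(t)}(B)=\alpha_{\Lambda_1(t)}\alpha_{n_t}(B)\in\sM
   \qquad\text{for all large } \pm t .
\]
A bounded range of $t$ does not contribute to the limit of the means, so
$\alpha_n(\overline B)\in\sM$. By Lemma~\ref{mautner},
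$\alpha_n(\overline B)\Omega=U(n)PB\Omega=\overline B\Omega$. Since $\Omega$
is separating for $\sM$, we conclude that
$\alpha_n(\overline B)=\overline B$.

Thus $\overline B$ is invariant under $G$, and so belongs to
$\sA(W')=\sA(W)'$ for every wedge $W$. By \eqref{lower} it commutes with all
the algebras $\sR(W\cap S^1)$, which by \eqref{R-add} generate
$\sR(S^1)=\sB(\cF)$. So $\overline B$ is a scalar, and
$PB\Omega\in\mathbb C\Omega$.

\smallskip
\emph{Properties $v.)$ and $v'.)$.} Let $Y$ be a region, and let $J$ be an
open subset of $S^1$ contained in the interior of $Y$. The double cones in
$Y$ cover $J$, so \eqref{R-add} and \eqref{lower} give
\begin{equation}\label{lower2}
   \sR(J)\subset\hA(Y) .
\end{equation}
In particular, $\sM=\sR(I_+)\subset\hA(W_1)\subset\sM$. This is $v.)$ for
$W_1$, and hence for all wedges by covariance. For double cones, $v.)$
follows from isotony. As $G$ acts transitively on $\dS$, the open sets
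$\Lambda\cO\cap S^1$ cover the circle. So \eqref{R-add} and \eqref{lower}
also give $\bigvee_\Lambda\sA(\Lambda\cO)\supset\sR(S^1)=\sB(\cF)$, which is
$v'.)$.

\smallskip
\emph{Property $vi.)$.} By covariance, we may assume $I\subset S^1$. The
open set $I'$ contains $I^c$. Applying in turn \eqref{lower2}, isotony,
locality, \eqref{lower2} and \eqref{R-dual}, we find
\begin{equation}\label{chain}
   \sR(I)\subset\hA(\Xi)\subset\hA(I'')\subset\hA(I')'
   \subset\sR(I^c)'=\sR(I) .
\end{equation}
All these algebras are therefore equal. The case $I=S^1$ gives the last
assertion of $vi.)$.
\end{proof}

By $v.)$, the distinction between $\sA$ and $\hA$ can now be dropped. The
chain \eqref{chain} also computes the local algebras.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem~\ref{main}, $\sA(I'')=\sR(I)$ for every
interval $I\subset S^1$. Any two nets satisfying these hypotheses thus agree
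on the double cones and wedges based on $S^1$.
\end{corollary}

\begin{remarks}
\quad
\begin{itemize}
\item[$i.)$] For the $\mathscr{P}(\varphi)_2$ model, the vector $\Omega$ and
the representation $U$ are constructed in \cite{BJM}, and \eqref{fsl} is
\cite[Theorem~10.1.1]{BJM}. So Theorem~\ref{main} applies to it. It also
applies to the free field, and Corollary~\ref{cor} recovers the agreement of
these two nets on the circle, which in \cite[Theorem~3.4]{JM} precedes the
proof of the axioms.
\item[$ii.)$] Uniqueness of the KMS state on $\sM$ would not by itself
determine the vacuum vector, since $C\Omega$ induces the same state for
every unitary $C\in\sM'$. The proof of $iv.)$ deals with the vector
directly, and does not need to know that $\sM$ is a factor.
\item[$iii.)$] Beyond the irreducibility of the Fock representation, Araki's
theorem and Lemma~\ref{oneparticle}~$iii.)$ are used only for the last
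equality in \eqref{chain}.
\end{itemize}
\end{remarks}

\section{Summary}

The theorem of J\"akel and Mund rests on three properties of the time-zero
algebras: additivity, locality and duality for intervals. None of them
refers to a time evolution. Once the boosts form a modular group, finite
speed of light forces wedge duality, identifies the wedge algebra, and
places $\sR(X\cap S^1)$ inside $\sA(X)$. The axioms follow from there.
Neither the one-particle representation of the Lorentz group, nor modular
localization, nor the propagation properties of the Klein-Gordon equation
are needed. The analytic work specific to the $\mathscr{P}(\varphi)_2$ model
is confined to the verification of \eqref{modular} and \eqref{fsl}
in~\cite{BJM}.

\begin{thebibliography}{99}

\bibitem{A1} H.~Araki,
\textit{A lattice of von Neumann algebras associated with the quantum theory
of a free Bose field}, J. Math. Phys. \textbf{4} (1963) 1343--1362.

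\bibitem{A2} H.~Araki,
\textit{Von Neumann algebras of local observables for free scalar field},
J. Math. Phys. \textbf{5} (1964) 1--13.

\bibitem{BJM} J.~Barata, C.~J\"akel and J.~Mund,
\textit{Interacting quantum fields on de Sitter space}, arXiv:1607.02265;
later versions are entitled \textit{The $\mathscr{P}(\varphi)_2$ model on de
Sitter space}. The theorem number is that of version~2, as quoted
in~\cite{JM}.

\bibitem{BoB} H.-J.~Borchers and D.~Buchholz,
\textit{Global properties of vacuum states in de Sitter space},
Ann. Inst. H. Poincar\'e \textbf{A70} (1999) 23--40.

\bibitem{BGL} R.~Brunetti, D.~Guido and R.~Longo,
\textit{Modular localization and Wigner particles},
Rev. Math. Phys. \textbf{14} (2002) 759--785.

\bibitem{EO} J.-P.~Eckmann and K.~Osterwalder,
\textit{An application of Tomita's theory of modular Hilbert algebras:
duality for free Bose fields}, J. Funct. Anal. \textbf{13} (1973).

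\bibitem{FHN} R.~Figari, R.~H\o egh-Krohn and C.R.~Nappi,
\textit{Interacting relativistic boson fields in the de Sitter universe with
two space-time dimensions}, Comm. Math. Phys. \textbf{44} (1975) 265--278.

\bibitem{GJ} J.~Glimm and A.~Jaffe,
\textit{Boson quantum field models}, in \textit{Collected Papers},
Birkh\"auser, Boston, 1985.

\bibitem{GL} D.~Guido and R.~Longo,
\textit{A converse Hawking-Unruh effect and $dS^2$/CFT correspondence},
arXiv:gr-qc/0212025.

\bibitem{JM} C.D.~J\"akel and J.~Mund,
\textit{The Haag-Kastler axioms for the $\mathscr{P}(\varphi)_2$ model on
the de Sitter space}, arXiv:1701.08231.

\bibitem{Mau} F.I.~Mautner,
\textit{Geodesic flows on symmetric Riemann spaces},
Ann. of Math. \textbf{65} (1957) 416--431.

\bibitem{McL} W.~McLean,
\textit{Strongly Elliptic Systems and Boundary Integral Equations},
Cambridge University Press, 2000.

\bibitem{MN} V.~Morinelli and K.-H.~Neeb,
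\textit{From local nets to Euler elements}, arXiv:2312.12182.

\bibitem{T} M.~Takesaki,
\textit{Conditional expectations in von Neumann algebras},
J. Funct. Anal. \textbf{9} (1972) 306--321.

\end{thebibliography}

\end{document}
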